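# Large deviations for the largest eigenvalue and eigenvector of spiked sub-Gaussian Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add a deterministic matrix of finite rank to a real Wigner matrix with sub-Gaussian entries, and prove a joint large deviation principle for the largest eigenvalue and the overlap of its eigenvector with the perturbation. For delocalized perturbations, the Gaussian rate function of Biroli and Guionnet holds if and only if the entries are sharp sub-Gaussian. The lower tail of the outlier, in contrast, is the Gaussian one for every sub-Gaussian law. The proofs replace spherical integrals by large deviation estimates for the Lanczos algorithm.

## 1 Introduction

Large deviations for the spectrum of a random matrix were first understood for the Gaussian ensembles, where the law of the eigenvalues is explicit. Ben Arous and Guionnet [5] treated the empirical measure, and Ben Arous, Dembo and Guionnet [3] the largest eigenvalue.

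For other sub-Gaussian entries, progress came from tilting by spherical integrals. Let $\Lambda$ be the log-Laplace transform of an entry. Guionnet and Husson [13] showed that the largest eigenvalue has the Gaussian rate function when the entries are *sharp*, meaning that $\Lambda(t)\le t^2/2$. Augeri, Guionnet and Husson [1] found that other laws give other rates. The most general result is due to Cook, Ducatez and Guionnet [9], who also proved that sharpness is necessary for universality. Their large deviation principle (LDP) uses a condition on $\Lambda(t)/t^2$ at infinity. It also requires that $\Lambda''$ be bounded and that the supremum of $\Lambda(t)/t^2$ be approached on the positive half-line.

Less is known for spiked matrices, where a perturbation of finite rank can push an eigenvalue out of the bulk [2]. With Gaussian noise, the extreme eigenvalues were studied in [18, 6, 14, 8], and [6] also treats random perturbations of other matrices. McKenna [19] allows sharp entries, but his deformation is diagonal and has no outlier. In applications, the main question is often how well the top eigenvector is aligned with the spike. Biroli and Guionnet [7] obtained the joint LDP for this overlap and the largest eigenvalue, for a Gaussian matrix with a spike of rank one. Their proof rests on rotational invariance.

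In this article we prove the joint LDP for sub-Gaussian entries and spikes of any finite rank. For delocalized spikes, we determine exactly which laws share the rate function of [7]. To our knowledge, even the LDP for the outlier of a Rademacher matrix with a deterministic spike is new. In the absence of a spike, our theorem removes the last two hypotheses of [9] quoted above.

## 2 Main results

Let $\mu$ be a centered law of variance one with $\Lambda(t)=\ln\int e^{t\xi}d\mu(\xi)\le Ct^2$, and let $\Lambda^*$ be the Legendre transform of $\Lambda$. We consider the real symmetric matrices
$$Y=X+W\Theta W^T,\qquad X_{ij}=\sqrt{(1+1_{i=j})/N}\;\xi_{ij}.$$
Here $(\xi_{ij})_{i\le j}$ are independent with law $\mu$, $\Theta$ is a fixed symmetric $r\times r$ matrix, and $W$ is a deterministic $N\times r$ matrix with orthonormal columns. Let $\lambda_N$ be the largest eigenvalue of $Y$ and $v_N$ a corresponding unit eigenvector. Put $u_N=W^Tv_Nv_N^TW$. For $r=1$, this is the squared overlap with the spike.

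Our first theorem uses three hypotheses.

- **(H1)** The limit $\psi=\lim_{|t|\to\infty}\Lambda(t)/t^2$ exists. We put $c=1/(4\psi)\in(0,\infty]$, so that $\Lambda^*(t)/t^2\to c$.
- **(H2)** The rows of $W$ in a fixed finite set $K_0$, possibly empty, converge to a matrix $W_0$. The empirical measure of the other rows, multiplied by $\sqrt N$, converges to a law $\pi$ in quadratic Wasserstein distance.
- **(H3)** If $\psi=0$ and $e$ is an eigenvector of $W_0\Theta W_0^T$ with eigenvalue at least $2$, then $\langle e,\xi+W_0\Theta\omega\rangle\neq0$ for $\pi\otimes\mu^{K_0}$-almost every $(\omega,\xi)$.

Every bounded law satisfies (H1). Hypothesis (H3) is void when $K_0=\emptyset$. It also holds if $\mu$ has no atom, or if $W=e_1$ and $\mu(\{0\})=0$.

**Theorem 2.1.** *Under (H1)–(H3), the law of $(\lambda_N,u_N)$ satisfies an LDP with speed $N$ and the good rate function $I_\mu$ defined in (2.2).*

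To define $I_\mu$, call *Jacobi matrix* a block tridiagonal operator $J$ on $\bigoplus_{j\ge1}\mathbb R^d$ with symmetric diagonal blocks $B_j$ and positive definite off-diagonal blocks $A_j$. The summands are its *levels*. Put
$$\mathcal K(J)=\sum_{j\ge1}\Big(\tfrac14\operatorname{Tr}B_j^2+\tfrac12\operatorname{Tr}(A_j^2-I-\ln A_j^2)\Big).$$
The *free* matrix $J^0$ has $B_j=0$ and $A_j=I$.

A *configuration* $\mathfrak c$ consists of disjoint finite sets $K\supset K_0$, $\mathsf S$ and $\mathsf D\ne\emptyset$, together with:

- a Jacobi matrix $J$ with blocks indexed by $\mathsf S\cup\mathsf D$, such that $B_1$ vanishes on $\mathsf S\times\mathsf S$;
- a symmetric matrix $\mathsf M$ indexed by $K\cup\mathsf S$, and a number $n>0$;
- a law $\nu$ on $\mathbb R^r\times\mathbb R^K$ with first marginal $\pi$;
- matrices $\mathsf W_{\mathsf D}\in\mathbb R^{\mathsf D\times r}$ and $\Gamma\in\mathbb R^{\mathsf D\times K}$ such that the Gram matrix of the columns of $(\mathsf W_{\mathsf D},\Gamma)$ is the matrix of second moments of $\nu$.

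The *root* is the space $\mathbb R^{K\cup\mathsf S\cup\mathsf D}$, the sum of $\mathbb R^K$ and the first level. Let $\mathsf W$ have rows $W_0$ on $K_0$, rows $\mathsf W_{\mathsf D}$ on $\mathsf D$, and zero rows elsewhere. Extending all matrices by zero and writing $H$ for relative entropy, we attach to $\mathfrak c$ an operator and a cost:
$$\mathcal Y=J+\mathsf M+\Gamma+\Gamma^T+\mathsf W\Theta\mathsf W^T,$$
$$\mathcal C(\mathfrak c)=\mathcal K(J)+H(\nu\,|\,\pi\otimes\mu^K)+\frac1{2n}\sum_{a,b\in\mathsf S}\Lambda^*(\sqrt n\,\mathsf M_{ab})+\frac c2\sum_{(a,b)\notin\mathsf S^2}\mathsf M_{ab}^2,\tag{2.1}$$
with $\infty\cdot0=0$. An element of $K$ represents a single row of $X$, an element of $\mathsf S$ a group of about $\sqrt{N/n}$ rows, and an element of $\mathsf D$ a delocalized direction.

If the cost is finite, the essential spectrum of $\mathcal Y$ is $[-2,2]$. Let $x(\mathfrak c)$ be the top of its spectrum. We call $\mathfrak c$ *simple* if $x(\mathfrak c)>2$ is a simple eigenvalue. We then put $u(\mathfrak c)=\mathsf W^T\mathsf v\mathsf v^T\mathsf W$, where $\mathsf v$ is the unit eigenvector. The rate function is
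$$I_\mu(x,u)=\lim_{\eta\downarrow0}\ \inf\{\mathcal C(\mathfrak c):\ \mathfrak c\text{ simple},\ |x(\mathfrak c)-x|+|u(\mathfrak c)-u|<\eta\}.\tag{2.2}$$

When $K=\emptyset$, we omit $\nu$ and only require $\mathsf W^T\mathsf W=I$. A configuration is *plain* if $K=\mathsf S=\emptyset$. Let $I_0$ be given by (2.2) with plain configurations only. It depends on nothing but $\Theta$.

The next two theorems do not use (H1)–(H3). Call $W$ *delocalized* if $\max_{i,a}|W_{ia}|=o(N^{-1/4})$.

**Theorem 2.2.** *Let $W$ be delocalized. Then $(\lambda_N,u_N)$ satisfies the LDP with speed $N$ and good rate function $I_0$ if and only if $\mu$ is sharp.*

In particular, $I_0$ is the rate function for the GOE. Let $\sigma$ be the semicircle law, $G$ its Cauchy transform, and $\mathcal L(y)=\int\ln|y-t|\,d\sigma(t)$. For $r=1$ and $\Theta=\theta\ge0$, [7, Theorem 2.1] shows that $I_0$ is infinite outside $[2,\infty)\times[0,1]$. On this set it equals, up to an additive constant,
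$$\frac{x^2}4-\frac{\theta xu}2-\mathcal L(x)-\frac12\ln(1-u)-\sup_{2\le y\le x}\Big\{j(\theta(1-u),y)-\frac{y^2}4+\mathcal L(y)\Big\},$$
where $j(a,y)=a^2/4$ if $a\le G(y)$, and $j(a,y)=\frac12(ay-1-\ln a-\mathcal L(y))$ otherwise. This formula therefore holds for Rademacher and for uniform entries.

**Theorem 2.3.** *Let $W$ be delocalized and $x>2$. Then $\lim\frac1N\ln\mathbb P(\lambda_N\le x)$ exists and is the same for every sub-Gaussian $\mu$. For $r=1$, $\theta>1$ and $x\le\theta+1/\theta$, it equals*
$$-\frac12\int_x^{\theta+1/\theta}\Big(\theta-\frac{y+\sqrt{y^2-4}}2\Big)dy.$$

Section 8 shows that $o(N^{-1/4})$ cannot be replaced by $O(N^{-1/4})$, and that Theorem 2.1 is false without (H1). We do not know whether (H3) is needed, or whether (H1) is needed when $K_0=\emptyset$. Complex entries are not treated here.

## 3 Strategy of the proof

The block Lanczos algorithm turns a symmetric matrix and a few starting vectors into a Jacobi matrix. For Gaussian matrices, its coefficients have rate function $\mathcal K$; see [12], and [20] for spiked models. Section 4 shows that the cost is the same for every $\mu$ as long as the Lanczos vectors are delocalized. The rows on which the eigenvector localizes are treated separately, and give the other terms of (2.1). The distinction between single rows and groups of $\sqrt N$ rows, and the role of the scale $N^{-1/4}$, come from [1, 9].

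We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, and $|\cdot|_\infty$ for the largest modulus of an entry. A *frame* is a matrix with orthonormal columns. The *mass* of a matrix on a set of rows is the sum of its squared entries there. For symmetric $T$, put $T^\sharp_{ij}=\sqrt{N/(1+1_{i=j})}\,T_{ij}$, so that
$$\ln\mathbb E\,e^{\frac N2\operatorname{Tr}TX}=\sum_{i\le j}\Lambda(T_{ij}^\sharp),\qquad\sum_{i\le j}(T^\sharp_{ij})^2=\frac N2|T|^2.\tag{3.1}$$

We use the following standard facts.

**(F1)** We have $\mathbb P(\|X\|>L)\le e^{-N(L^2/C-C)}$. The compression of $X$ to a given subspace of dimension $o(N)$ has at least $p$ eigenvalues of modulus above $\varepsilon$ with probability at most $e^{-Np\varepsilon^2/C+o(N)}$. Both bounds follow from (3.1) and a net over the matrices $T=\sum_{a\le p}\pm f_af_a^T$ with $(f_a)$ orthonormal.

**(F2)** The empirical eigenvalue measure of $Y$ leaves a given neighbourhood of $\sigma$ with probability smaller than any exponential in $N$. This is [15] combined with truncation; see the appendix of [9].

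**(F3)** In probability, $\|X\|\to2$ and $\langle a,(z-X)^{-1}b\rangle-G(z)\langle a,b\rangle\to0$, for deterministic unit vectors $a,b$ and locally uniformly in $\operatorname{Re}z>2$ [16].

**(F4)** For any law $Q$ and event $E$, $\ln\mathbb P(E)\ge-(H(Q|\mathbb P)+\ln2)/Q(E)$.

**(F5)** Suppose a fixed number of vectors have a convergent Gram matrix. Diagonalizing the limit and dropping its kernel gives a frame, made of bounded linear combinations of these vectors, whose span contains each of them up to $o(1)$. We call it *their frame*.

By (F1), $(\lambda_N,u_N)$ is exponentially tight, so it suffices to estimate the probabilities of small balls [10].

Events $E_N$ have *rate at most $\varrho$* if $\mathbb P(E_N)\ge e^{-N\varrho-o(N)}$ along a subsequence. In upper bounds we pass to further subsequences without mention. If $E_N$ is split into $e^{o(N)}$ parts, one part still has rate at most $\varrho$. We can thus *freeze* a random subset of size $o(N)$, that is, make it deterministic. Likewise we can freeze a variable with values in a compact metric space, making it converge uniformly on $E_N$.

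## 4 Asymptotics of the Jacobi coefficients

### 4.1 Upper bound

Let $S,D\subset\{1,\dots,N\}$ be disjoint, with $|D|=N-o(N)$. Let $F=(Z,F')$ be an $N\times d$ frame, with $Z$ supported on $S$ and $F'$ on $D$. For $R\subset D$, let $\Pi_R$ be the projection on $\operatorname{span}Z\oplus\mathbb R^{D\setminus R}$, and put $X^R=\Pi_R(X-X_{SS})\Pi_R$.

**Proposition 4.1.** *Let $E_N$ be events of rate at most $\varrho$, depending on the entries in $(S\cup D)\times D$, on which $\|X^\emptyset\|\le L$. Assume one of the following.*

*(a) $|F'|_\infty\le\tau$, where $\tau\ge N^{-1/2}$ and $\sqrt N\tau(\tau+|Z|_\infty)\to0$. In this case put $\beta=0$.*

*(b) $\mu$ is sharp, $S=\emptyset$, $N^{-1/2}\ll\tau\ll N^{-1/4}$, and $F$ has mass at most $\beta+o(1)$ on any $O(\tau^{-2})$ rows, where $\beta<1$.*

*Then there is a Jacobi matrix $J$, with $B_1$ vanishing on the block of $Z$, such that*
$$\mathcal K(J)\le\varrho-\tfrac12\ln(1-\beta).$$
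*Moreover, along a subsequence there are realizations $X\in E_N$ and sets $R$ of size $o(\tau^{-2})$, empty in case (b), such that $F^T(X^R)^jF$ converges to the first diagonal block of $J^j$ for every $j$.*

*Proof.* Fix a depth $k$. In Steps 1–5, constants may depend on $k$ and on the limiting coefficients, but not on $N$ or $\varepsilon$.

*Step 1: removing localized rows.* In case (b), put $R=\emptyset$ and $\bar\tau=\tau$. In case (a), put $\bar\tau=\kappa^{k+1}\tau$, where $\kappa\to\infty$ so slowly that $\sqrt N\bar\tau(\bar\tau+|Z|_\infty)\to0$.

In case (a), start from $U_0=F$ and $R_0=\emptyset$. Form $R_{j+1}$ by adding to $R_j$ the rows of $D$ in which $X^\emptyset U_j$ has an entry of modulus above $\kappa^{j+1}\tau$. Put $U_{j+1}=\Pi_{R_{j+1}}X^\emptyset U_j$. This step adds at most $C(\kappa^{j+1}\tau)^{-2}$ rows, on which $U_0,\dots,U_j$ have mass $O(\kappa^{-2})$. Hence $R=R_k$ has size $o(\tau^{-2})$, and
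$$(X^R)^jF=U_j+o(1),\qquad j\le k.$$
Freeze $R$. Replace $D$ by $D\setminus R$, and $F$ by $\Pi_RF=F+o(1)$.

*Step 2: the coefficients.* Freeze the moments $F^T(X^R)^jF$ for $j\le2k$. Starting from $\hat V_0=0$ and $\hat V_1=F$, define
$$B_j=\lim\hat V_j^TX^R\hat V_j,\qquad P_j=X^R\hat V_j-\hat V_jB_j-\hat V_{j-1}A_{j-1},\qquad A_j=\lim(P_j^TP_j)^{1/2},$$
and $\hat V_{j+1}=P_j(A_j')^{-1}$. Here $A'_j=A_j$ for $j<k$, and $A_k'=I$. If some $A_j$ is singular, we lower $k$ to the first such index. The Gram matrix of $(\hat V_1,\dots,\hat V_{k+1})$ tends to $\operatorname{diag}(I,\dots,I,A_k^2)$, and $B_1$ vanishes on the block of $Z$. Put
$$m=kd,\qquad t=\sum_{j\le k}(|B_j|^2+2|A_j|^2).\tag{4.1}$$
We shall prove
$$\frac t4-\frac m2-\sum_{j\le k}\ln\det A_j\le\varrho-\tfrac12\ln(1-\beta).\tag{4.2}$$
This shows in particular that no $A_j$ is singular.

*Step 3: a noisy recursion.* Let $\varphi$ be the probability density proportional to $(\sin(s/4)/s)^4$. It is bounded, has finite variance, and its Fourier transform is supported in $[-1,1]$. Let $\zeta=(\zeta_1,\dots,\zeta_k)\in\mathbb R^{D\times m}$ be independent of $X$, the entries of $\sqrt N\zeta$ being independent with density $\varphi$. Define $V_0=0$, $V_1=F$ and
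$$V_{j+1}A_j'=(XV_j-V_jB_j-V_{j-1}A_{j-1})_D+\varepsilon\zeta_j.$$
Write $V=(V_1,\dots,V_k)$ and $y=(V_2,\dots,V_{k+1})$. Given $X$, the density of $y$ is
$$\prod_{j<k}(\det A_j)^{|D|}\ \varphi_\varepsilon\big((XV)_D-\Phi(y)\big),$$
where $\varphi_\varepsilon$ is the density of $\varepsilon\zeta$ and $\Phi$ does not depend on $X$.

With probability at least $1/2$, $|\zeta|\le C$. On this event and on $E_N$ we have $V_j=\hat V_j+O(\varepsilon)$, because $Z^TP_j\to0$. Then $y$ belongs to the set $\Omega$ defined by two conditions:

- the Gram matrix of $(F,y)$ is within $C\varepsilon$ of $\operatorname{diag}(I,\dots,I,A_k^2)$;
- in case (a), clipping the entries of $y$ at $\pm\bar\tau$ moves $y$ by at most $C\varepsilon$.

For $y\in\Omega$, put
$$T=\sum_{j\le k}\big(V_jB_jV_j^T+V_{j+1}A_j'V_j^T+V_jA_j'V_{j+1}^T\big),\tag{4.3}$$
using the clipped $y$ in case (a). Then $T_{SS}=0$ and $|T|^2\le t+C\varepsilon$. On $E_N\cap\{|\zeta|\le C\}$ we also have $\operatorname{Tr}TX\ge t-C\varepsilon$.

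By (3.1), $\ln\mathbb Ee^{\frac N2\operatorname{Tr}TX}\le(1+o(1))N|T|^2/4$. In case (b) this is sharpness, and in case (a) it holds because $|T^\sharp|_\infty\to0$. Let $\mathbb E_T$ denote expectation under the product law obtained by tilting by $e^{\frac N2\operatorname{Tr}TX}$. We get
$$\mathbb P(E_N)\le e^{-Nt/4+C\varepsilon N}\prod_{j<k}(\det A_j)^N\int_\Omega\mathbb E_T\,\varphi_\varepsilon\big((XV)_D-\Phi(y)\big)\,dy.\tag{4.4}$$

*Step 4: a bound on the density.* Fix $y\in\Omega$. Let $D'$ be the set of rows of $D$ in which all entries of $(F,y)$ have modulus at most $\bar\tau$. Put $n'=|D'|$ and $\ell=|D\setminus D'|$, so that $\ell\le C\bar\tau^{-2}=o(N)$. Let $V'$ be the restriction of $V$ to $S\cup D'$.

Bound each factor of $\varphi_\varepsilon$ from a row outside $D'$ by $C\sqrt N/\varepsilon$, and use Fourier inversion for the others. The integrand in (4.4) is at most
$$\Big(\frac{C\sqrt N}\varepsilon\Big)^{\ell m}\Big(\frac{\sqrt N}{2\pi}\Big)^{n'm}\int_{\Xi\in\mathbb R^{D'\times m},\ |\Xi|_\infty\le1/\varepsilon}\big|\mathbb E_Te^{i\sqrt N\operatorname{Tr}\Xi^TXV}\big|\,d\Xi.$$
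The characteristic function is a product over the entries of $X$. Keep only the factors indexed by $(S\cup D')\times D'$. For these, both the tilt and the frequency tend to zero uniformly, so the modulus is at most
$$\exp\big(-\tfrac{1-o(1)}4|\Xi V'^T+V'\Xi^T|^2\big)\le\exp\big(-\tfrac{1-o(1)}2|P\Xi V'^T|^2\big).$$
Here $P$ projects on a subspace of $\mathbb R^{D'}$ of codimension $m$ orthogonal to the columns of $V'$. The integral over $P\Xi$ is Gaussian, and the other $m^2$ coordinates give a polynomial factor. The integrand in (4.4) is therefore at most
$$e^{o(N)}\Big(\frac{C\sqrt N}\varepsilon\Big)^{\ell m}\Big(\frac N{2\pi}\Big)^{n'm/2}\det(V'^TV')^{-(n'-m)/2}.\tag{4.5}$$

*Step 5: integration.* There are $e^{o(N)}$ possible sets $D'$, so we fix one. Integrating over the rows outside $D'$ turns $(C\sqrt N/\varepsilon)^{\ell m}$ into at most $(CN/(\varepsilon^2\ell))^{\ell m/2}=e^{o(N)}$.

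By Gram–Schmidt, $\det(V'^TV')\ge(1-\beta-o(1))\prod_{d<i\le m}s_i^2$, where $s_i$ is the distance from the $i$-th column of $V'$ to the span of the preceding ones. For a subspace $\mathcal V\subset\mathbb R^{n'}$ of dimension less than $m$, polar coordinates give
$$\int_{|a|\le C}\operatorname{dist}(a,\mathcal V)^{-(n'-m)}\,da\le e^{o(N)}(2\pi e/N)^{n'/2}.$$
Thus the determinant in (4.5), which is large when the vectors localize, is compensated by the loss of volume. Finally, the restriction of $V_{k+1}$ to $D'$ ranges over a set of volume at most $e^{o(N)}(2\pi e/N)^{n'd/2}\det(A_k^2+C\varepsilon)^{N/2}$.

Integrating the columns from last to first, we bound the integral in (4.4) by
$$e^{Nm/2+o(N)}(1-\beta)^{-N/2}\det(A_k^2+C\varepsilon)^{N/2}.$$
Letting $\varepsilon\to0$ proves (4.2).

*Step 6: infinite depth.* The left side of (4.2) is the sum of the first $k$ terms of $\mathcal K$. These terms are non-negative and have compact level sets. Along a subsequence of depths $k\to\infty$, all coefficients therefore converge to those of a Jacobi matrix $J$ with the stated bound. For each such $k$, choose $N$ large enough and any realization in the frozen event. ∎

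### 4.2 Lower bound

The matching construction is a discrete Brownian bridge, in the spirit of Föllmer's drift [11]. Here and above, the use of the explicit density of a noisy recursion is borrowed from mean-field dynamics [4].

**Proposition 4.2.** *Let $F=(Z,F')$ be a frame with $|Z|_\infty=O(N^{-1/4})$ and $|F'|_\infty=o(N^{-1/4})$. Let $J$ be a Jacobi matrix with $B_1$ vanishing on the block of $Z$, and with $B_j=0$, $A_j=I$ for $j>k$. For $\eta>0$ and $N$ large, one can couple*

- *matrices $V_2,\dots,V_{k+1}$ with entries bounded by $N^{-1/2}\ln N$, such that $(V_1=F,V_2,\dots,V_{k+1})$ has Gram matrix $I+o(1)$,*
- *a copy $\tilde X$ of $X$ independent of them,*
- *a symmetric matrix $X'$, with law $Q$,*

*in such a way that*
$$H(Q|\mathbb P)\le N(\mathcal K(J)+\eta),\qquad\mathbb E\|X'-\Pi\tilde X\Pi-T\|\le\eta.$$
*Here $\Pi$ projects on the orthogonal complement of $V=(V_1,\dots,V_k)$, and $T$ is given by (4.3) with $A_j'=A_j$ for all $j$.*

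*Proof.* Keep the notation (4.1). Let $y=(V_2,\dots,V_{k+1})$ have independent $\mathcal N(0,1/N)$ entries, conditioned on an event of probability tending to one on which the stated properties hold. On this event its density is $q(y)=(N/2\pi e)^{Nm/2}e^{o(N)}$. All estimates below are uniform in $y$.

*Construction.* Fix $s>0$ and an integer $p$. Colour the pairs $\{i,j\}$ with $p$ colours, so that the indicator matrices $\chi_l$ of the colours have row sums $N/p+o(N)$ and satisfy $\|\chi_l-p^{-1}\mathbf 1\mathbf 1^T\|\le C\sqrt N$. A random colouring has these properties with high probability.

Let $h_l=(\chi_l\circ\tilde X)V$, where $\circ$ is the entrywise product. These matrices are independent and centered, with $\mathbb E|h_l|^2\to m/p$ and $\mathbb E|V^Th_l|^2\to0$. Replace $h_l$ by zero when $|h_l|>C$ or $|h_l|_\infty>N^{-1/2}\ln N$. This changes it by $o(1)$ in $L^2$. Put
$$c_l=\frac1{1+s-l/p},\qquad U_l=T-\sum_{i<l}c_i(h_iV^T+Vh_i^T).$$
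Each $U_l$ is a sum of boundedly many terms $ab^T$ with $|a|,|b|\le C$ and $\sqrt N|a|_\infty|b|_\infty\to0$, since no term has two factors from $Z$. Using $\chi\circ(ab^T)=\operatorname{diag}(a)\chi\operatorname{diag}(b)$, we obtain
$$|U_l^\sharp|_\infty\to0,\qquad\|\chi_l\circ U_l-U_l/p\|\to0,\qquad|\chi_l\circ U_l|^2=|U_l|^2/p+o(1).\tag{4.6}$$

Sample the colours in order. Given the earlier colours, sample the entries of colour $l$ independently. The entry of $\tilde X^\sharp$ has law $\mu$, and the entry of $X'^\sharp$ follows the exponential tilt of $\mu$ with mean $(U_l^\sharp)_{ij}$. The two are maximally coupled.

*Structure of $X'$.* Write $X'=\tilde X+\sum_l\chi_l\circ U_l+\mathcal E$. Within each colour, the entries of $\mathcal E^\sharp$ are conditionally independent and centered, and their fourth moments tend to zero uniformly. For symmetric matrices with independent centered entries, Latała's inequality [17] bounds the expected norm by
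$$C\max_i\Big(\sum_j\mathbb E\mathcal E_{ij}^2\Big)^{1/2}+C\Big(\sum_{i,j}\mathbb E\mathcal E_{ij}^4\Big)^{1/4}.$$
Applied to each colour, it gives $\mathbb E\|\mathcal E\|\to0$. Also $\mathbb E|\mathcal EV|^2\to0$.

Put $\rho=s\sum_lc_lh_l$. Since $c_l(1-l/p)=1-sc_l$ and $\sum_lh_l=\tilde XV+o(1)$, (4.6) yields
$$X'=\Pi\tilde X\Pi+T+\rho V^T+V\rho^T+o(1),\qquad X'V-\Phi(y)=\rho+o(1).\tag{4.7}$$
Here $\Phi(y)$ has blocks $V_{j-1}A_{j-1}+V_jB_j+V_{j+1}A_j$. The first error is in expected operator norm, and the second in $L^2$. As $N\to\infty$ and then $p\to\infty$,
$$\mathbb E|\rho|^2\to ms^2\int_0^1\frac{da}{(1+s-a)^2}=\frac{ms}{1+s}.$$

*Entropy.* A tilt with small mean $a$ has entropy $\Lambda^*(a)\sim a^2/2$. Moreover $\mathbb E|U_l|^2\to t+\frac{2m}p\sum_{i<l}c_i^2$. By the chain rule, convexity and (4.6), the law $Q_y$ of $X'$ given $y$ satisfies, in the same limit,
$$\limsup\frac1NH(Q_y|\mathbb P)\le\frac t4+\frac m2\int_0^1\frac{(1-a)\,da}{(1+s-a)^2}=\frac t4+\frac m2\Big(\ln\frac{1+s}s-\frac1{1+s}\Big).$$
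For every $X$, the function
$$q_X(y)=\prod_{j\le k}(\det A_j)^N\Big(\frac N{2\pi s}\Big)^{Nm/2}e^{-N|XV-\Phi(y)|^2/2s}$$
is a probability density, as one sees by integrating $V_{k+1},\dots,V_2$ in turn. Compare the law of $(X',y)$ with $\mathbb P(dX)\,q_X(y)\,dy$. Since taking marginals decreases entropy,
$$H(Q|\mathbb P)\le\mathbb EH(Q_y|\mathbb P)+\mathbb E\ln q(y)-\mathbb E\ln q_{X'}(y).$$
Inserting the estimates above gives
$$\limsup\frac1NH(Q|\mathbb P)\le\frac t4-\frac m2-\sum_{j\le k}\ln\det A_j+\frac m2\ln(1+s)=\mathcal K(J)+\frac m2\ln(1+s).$$
Taking $s$ small and then $p$ large concludes the proof. ∎

## 5 Proof of Theorem 2.1

### 5.1 Lower bound

**Proposition 5.1.** *Let $\mathfrak c$ have finite cost. Assume (H1) and (H2), or else that $K=\emptyset$ and $W$ is delocalized. For every $\eta_0>0$,*
$$\liminf\frac1N\ln\mathbb P(|\lambda_N-x(\mathfrak c)|<\eta_0)\ge-\mathcal C(\mathfrak c).$$
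*If $\mathfrak c$ is simple, one may add the condition $|u_N-u(\mathfrak c)|<\eta_0$.*

*Proof.* We may assume that $J$ is free after some level $k$. After shrinking $\mathsf M$ slightly, we may also assume that each $\sqrt n\,\mathsf M_{ab}$ with $a,b\in\mathsf S$ is the mean of an exponential tilt of $\mu$. These changes do not increase the cost, and they move $\mathcal Y$ arbitrarily little in norm.

Identify $K$ with a set of rows containing $K_0$, and let $e_K$ be its coordinate frame. To each element of $\mathsf S$, attach a separate group of $\lfloor\sqrt{N/n}\rfloor$ other rows. Let $S$ be the union of these groups, $Z$ the frame of their normalized indicators, and $D$ the set of remaining rows. We change the law of $X$ on four blocks.

*The block $S\times S$.* Tilt the off-diagonal variables $\xi_{ij}$ between groups $a$ and $b$ to have mean $\sqrt n\,\mathsf M_{ab}$. The entropy divided by $N$ tends to the third term of (2.1). The centered part has norm $O(\sqrt{|S|/N})$ in probability, so $X_{SS}=Z\mathsf M_{\mathsf{SS}}Z^T+o(1)$.

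*The block $K\times(K\cup S)$.* The target is the corresponding part of $(e_K,Z)\mathsf M(e_K,Z)^T$. Leave unchanged the entries whose target is zero. If there are others, then $c<\infty$, and their target values $b$ for $\xi_{ij}$ tend to infinity in modulus. By (H1) and the Gärtner–Ellis theorem, $\xi_{ij}=(1+o(1))b$ has probability at least $e^{-(c+o(1))b^2}$, for a suitable $o(1)$. Conditioning on these events costs the last term of (2.1).

*The block $K\times D$.* Couple a uniform index $i\in D$ with $\omega\sim\pi$ so that $\mathbb E|\sqrt NW_i-\omega|^2\to0$, and then draw $\xi$ from $\nu(\cdot|\omega)$. Give the columns $(\xi_{ai})_{a\in K}$, independently, the conditional laws of $\xi$ given $i$. By convexity, the entropy is at most $NH(\nu|\pi\otimes\mu^K)$.

By uniform integrability and the law of large numbers, the Gram matrix of $(W_D,X_{DK})$ tends in probability to that of $(\mathsf W_{\mathsf D},\Gamma)$. These columns are also within $o(1)$ of vectors with entries $o(N^{-1/4})$. Apply (F5) and complete the frame with orthonormalized Gaussian vectors. This gives a frame $F'$ on $D$ with
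$$|F'|_\infty=o(N^{-1/4}),\qquad W_D=F'\mathsf W_{\mathsf D}+o(1),\qquad X_{DK}=F'\Gamma+o(1).$$

*The block $(S\cup D)\times D$.* Given the above, take these entries from the matrix $X'$ of Proposition 4.2 with $F=(Z,F')$. On the event of vanishing probability where $F'$ is not available, keep their original law.

The total entropy is at most $N(\mathcal C(\mathfrak c)+\eta+o(1))$. The $S\times S$ block of $\Pi\tilde X\Pi+T$ tends to zero, by (F1) and the condition on $B_1$. Hence, with probability at least $1-\sqrt\eta-o(1)$,
$$Y=Y_0+O(\sqrt\eta),\qquad Y_0=\Pi'\tilde X\Pi'+\bar V\mathcal Y_k\bar V^T.$$
Here $\bar V=(e_K,V_1,\dots,V_{k+1})$, which we orthonormalize with an error $o(1)$. The matrix $\mathcal Y_k$ is the compression of $\mathcal Y$ to $\mathbb R^K$ and the first $k+1$ levels, and $\Pi'$ projects on the complement of $(e_K,V_1,\dots,V_k)$.

By (F3) and the formula for the resolvent of a compression,
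$$V_{k+1}^T(z-\Pi'\tilde X\Pi')^{-1}V_{k+1}\to G(z)I,\qquad\operatorname{Re}z>2.$$
The limit is also the first block of $(z-J^0)^{-1}$. So the Schur complement of $z-Y_0$ on the span of $(e_K,V_1,\dots,V_k)$ converges locally uniformly to the corresponding Schur complement of $z-\mathcal Y$.

For real $z>2$, the negative eigenvalues of this complement count the eigenvalues above $z$. The residues of its inverse give the overlaps. Thus the top eigenvalue of $Y_0$ tends to $x(\mathfrak c)$. If $\mathfrak c$ is simple, this eigenvalue stays separated from the others and its overlap tends to $u(\mathfrak c)$. We conclude by (F4), letting $\eta\to0$. ∎

### 5.2 Detecting and isolating the eigenvector

For the upper bound, suppose that the events $\{(\lambda_N,u_N)\in O\}$ have rate at most $\varrho<\infty$ for every neighbourhood $O$ of $(x,u)$. We must show that $I_\mu(x,u)\le\varrho$.

By (F1), (F2) and a diagonal argument, there are events $E_N$ of rate at most $\varrho$ on which $\|X\|\le L$, $(\lambda_N,u_N)\to(x,u)$, and the empirical measure of $Y$ tends to $\sigma$. In particular $x\ge2$. Fix a small $\delta>0$ and put $z=x+\delta^4$, so that $|G'(z)|\le C\delta^{-2}$. In the estimates below, constants do not depend on $\delta$.

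The top eigenvector may be invisible from $W$, and the top eigenvalue may be almost multiple. The next two lemmas deal with these difficulties.

**Lemma 5.2.** *There are deterministic vectors $g$, with $|g|\le2$, and subevents of $E_N$ of rate at most $\varrho+C\delta^2$, on which $h=\delta^3(z-Y)^{-1}g$ satisfies*
$$|h|=1+O(\delta^2),\qquad\langle g,h\rangle=\delta+O(\delta^2),\qquad W^Thh^TW=u+O(\delta^2).\tag{5.1}$$
*Moreover $|g|=1+O(\delta)$, $W^Tg=O(\delta)$, and $g$ has mass $O(\delta^2)$ on any $o(N)$ rows. If $c=\infty$, then $g_{K_0}\to0$.*

*Proof.* Write $v=v_N$. We first choose a bounded vector $a$ and put $v'=v-(x-Y)a$. If $c<\infty$ or $K_0=\emptyset$, take $a=0$.

Otherwise $c=\infty$, and we may assume that $X_{K_0K_0}\to0$ on $E_N$. Let $e\in\mathbb R^{K_0}$ be a unit vector. If $W_0\Theta W_0^Te\ne xe$, then $(x-Y)e$ stays away from zero. If $W_0\Theta W_0^Te=xe$, consider the coordinates of $\sqrt N\,Ye$ outside $K_0$, which are independent. By (H3), their average probability of lying in $[-\eta,\eta]$ is eventually at most some $p(\eta)$, where $p(\eta)\to0$ as $\eta\to0$. Half of them lie there with probability at most $(Cp(\eta))^{N/3}$, which is negligible for small $\eta$.

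By compactness, we may therefore assume that $|(x-Y)e|\ge1/C$ on $E_N$ for all unit $e\in\mathbb R^{K_0}$. By transposition, there is then a bounded $a$ for which $v'$ vanishes on $K_0$.

Given $X\in E_N$, let $g=\delta v'+\gamma$ with $\gamma\sim\mathcal N(0,I/N)$. With probability at least $1/3$, we have $|\gamma|=1+o(1)$, the inner products of $\gamma$ with $v$, $v'$ and $W$ are $o(1)$, and
$$\sum_i\gamma_i^4\le\frac4N,\qquad|(z-Y)^{-1}\gamma|^2\le\frac2N\operatorname{Tr}(z-Y)^{-2}\le C\delta^{-2}.$$
Since $\|(z-Y)^{-1}(x-Y)\|\le1$ for large $N$, this gives $h=v+O(\delta^2)$ and $\langle g,v\rangle=\delta+o(1)$. All the stated properties follow.

On this event, the density of $g$ with respect to $\mathcal N(0,I/N)$ is at most $e^{CN\delta^2}$. Fubini's theorem then provides a deterministic $g$. ∎

**Lemma 5.3.** *Let $\mathfrak c$ have finite cost, with $\|\mathcal Y\|\le C$ and $x(\mathfrak c)<z$. Let $\mathsf g$ be a vector of the root with $|\mathsf g|\le2$, vanishing on $K_0$ if $c=\infty$. Assume that $\mathsf g$, $\mathsf W$ and $\mathsf h=\delta^3(z-\mathcal Y)^{-1}\mathsf g$ satisfy (5.1). Then there is a simple configuration $\mathfrak c'$, plain if $\mathfrak c$ is, with*
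$$x(\mathfrak c')=z,\qquad u(\mathfrak c')=u+O(\delta),\qquad\mathcal C(\mathfrak c')\le\mathcal C(\mathfrak c)+O(\delta^2).$$

*Proof.* If $c<\infty$ or $K=\emptyset$, put $\mathsf q=\mathsf g$. Otherwise put $\mathsf q=\mathsf g-z^{-1}(z-\mathcal Y)\mathsf g_K$. In that case $\mathsf M$ vanishes on the rows $K$ and $\mathsf W^T\mathsf g_K=0$. So $\mathcal Y\mathsf g_K=\Gamma\mathsf g_K$, and $\mathsf q$ is a vector of the root vanishing on $K$. In both cases,
$$\mathsf h':=\delta^3(z-\mathcal Y)^{-1}\mathsf q=\mathsf h+O(\delta^3),\qquad\langle\mathsf q,\mathsf h'\rangle=\delta+O(\delta^2).$$

Add $\ell$ new indices to $\mathsf S$, or to $\mathsf D$ if $\mathfrak c$ is plain, and let them carry a free Jacobi matrix. Let $f$ be their normalized indicator in the first level. Add to the operator
$$b(\mathsf qf^T+f\mathsf q^T),\qquad b^2=\frac{\delta^3}{G(z)\langle\mathsf q,\mathsf h'\rangle}=O(\delta^2).$$
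This only fills entries of $\mathsf M$ and $B_1$ that were zero. The new entries in $\mathsf S\times\mathsf S$ tend to zero as $\ell\to\infty$. For large $\ell$, the extra cost is therefore $O(b^2)$.

The new operator has eigenvalue $z$, with eigenvector
$$\mathsf h'\oplus b\langle\mathsf q,\mathsf h'\rangle(z-J^0)^{-1}f.$$
The second component has norm $O(\delta^2)|G'(z)|^{1/2}=O(\delta)$, so the overlap is $u+O(\delta)$. The perturbation has only one positive eigenvalue, and the spectrum of $\mathcal Y\oplus J^0$ lies below $z$. By interlacing, $z$ is the top eigenvalue and is simple. ∎

### 5.3 Upper bound

Replace $E_N$ by the events of Lemma 5.2, and put $\varepsilon=\delta^6$. It suffices to build a configuration of cost at most $\varrho+O(\delta^2)$ to which Lemma 5.3 applies, and then let $\delta\to0$.

*Step 1: separation of scales.* Order the coordinates by decreasing $|h_i|$, and let $m(j)$ be the mass of the first $j$. The function $j\mapsto\lfloor m(j)/\varepsilon^2\rfloor$ has a bounded number of jumps. Freeze their positions. We may assume that each position is constant, or tends to infinity and is $o(N)$, or is at least a positive multiple of $N$.

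Let $K$ consist of $K_0$ and the coordinates up to the last constant position. Let $S$ consist of the other coordinates up to the last position that is $o(N)$, and let $D$ be the rest. Freeze these sets. For some $\ell_N\to\infty$,
$$h\text{ has mass at most }\varepsilon^2\text{ on any }\ell_N\text{ rows of }S\text{, and on any }o(N)\text{ rows of }D.\tag{5.2}$$

*Step 2: the localized block.* Put $\Delta=K\cup S$. By (F1), we may assume that $X_{\Delta\Delta}$ has at most $p$ eigenvalues of modulus above $\varepsilon$, with $p$ independent of $N$. Using nets of size $e^{o(N)}$, freeze a symmetric matrix $M^0$ of rank at most $p$ and a vector $h^0$ such that
$$\|X_{\Delta\Delta}-M^0\|\le2\varepsilon,\qquad|h_S-h^0|\le\varepsilon.$$

Consider $h^0$ and an orthonormal basis of the range of $M^0$. Discard from $S$ the $\ell_N$ rows on which these vectors have the largest total mass, and restrict everything to the new $\Delta$. The restrictions of these vectors to $S$ now have entries tending to zero. Let $Z$ be their frame. Then $|Z|_\infty\to0$, and $M^0$ is within $o(1)$ of its compression to $\mathbb R^K\oplus\operatorname{span}Z$.

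*Step 3: the cost of the localized rows.* Let $E^1=\{\|X_{\Delta\Delta}-M^0\|\le2\varepsilon\}$ and $M'=\mathbb E[X_{\Delta\Delta}|E^1]$. By convexity, $\|M'-M^0\|\le2\varepsilon$. Entropy relative to a product law is superadditive, so
$$-\ln\mathbb P(E^1)=H(\mathbb P(\cdot|E^1)\,|\,\mathbb P)\ge\sum_{i\le j}\Lambda^*(M'^\sharp_{ij})=:N\varrho_1.$$

The empirical measure of the points $(\sqrt NW_i,(\xi_{ai})_{a\in K})$, $i\in D$, has bounded second moments on $E_N$. Freeze its weak limit $\nu$, whose first marginal is $\pi$, and let $E^2$ be the corresponding event. Chebyshev's and Jensen's inequalities give, for every bounded continuous $\phi$,
$$\limsup\frac1N\ln\mathbb P(E^2)\le-\int\phi\,d\nu+\ln\int e^\phi\,d(\pi\otimes\mu^K).$$
The infimum of the right side over $\phi$ is $-\varrho_2$, where $\varrho_2=H(\nu|\pi\otimes\mu^K)$.

The events $E^1$ and $E^2$ are independent and contain $E_N$. In particular $\varrho_1$ is bounded, and we may assume that it converges. We can then fix the entries in $\Delta\times\Delta$ and $K\times D$ so that, conditionally on them, $E_N$ has rate at most
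$$\varrho_3=\varrho+C\delta^2-\varrho_1-\varrho_2.$$

*Step 4: the bulk.* Let $\kappa\to\infty$ slowly. Discard from $D$ the $o(N)$ rows where $|(\sqrt NW_i,(\xi_{ai})_{a\in K})|>\kappa$ or $\sqrt N|g_i|>\kappa^2$. The Gram matrix of $(W_D,X_{DK})$ now converges to the second moments of $\nu$. Indeed, the first truncation has this effect if $\kappa$ grows slowly enough, and the second changes the result by $O(\kappa^{-2})$.

Let $F'$ be the frame of the columns of $(W_D,X_{DK},g_D)$. For $\kappa$ slow enough, $F=(Z,F')$ satisfies hypothesis (a) of Proposition 4.1, with $\tau$ a multiple of $\kappa^2/\sqrt N$. Fix all remaining entries outside $(S\cup D)\times D$ without lowering the conditional probability of $E_N$. The proposition gives a Jacobi matrix $J$ with $\mathcal K(J)\le\varrho_3$, together with realizations $X$ and sets $R$.

*Step 5: the limiting operator.* Let $\bar F=(e_K,F)$, and let $\hat\Pi$ project on $\mathbb R^K\oplus\operatorname{span}Z\oplus\mathbb R^{D\setminus R}$. Define
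$$\mathsf W=\lim\bar F^TW,\qquad\Gamma=\lim F'^TX_{DK},\qquad\mathsf g=\lim\bar F^Tg,$$
$$\mathsf N=\lim\bar F^TM^0\bar F+\Gamma+\Gamma^T+\mathsf W\Theta\mathsf W^T.$$
By (H2), $W$ has vanishing mass on any $o(N)$ rows outside $K_0$. Also, $F$ has vanishing mass on $R$. Hence $W=\bar F\mathsf W+o(1)$, $\hat\Pi g=\bar F\mathsf g+o(1)$, and
$$Y_1:=X^R+\bar F\mathsf N\bar F^T=\hat\Pi Y\hat\Pi+O(\varepsilon).$$
In particular, $-C\le Y_1\le x+C\varepsilon$.

By (5.2) and the choice of $Z$, $|h-\hat\Pi h|\le C\varepsilon$. Therefore $(z-Y_1)\hat\Pi h=\delta^3\bar F\mathsf g+O(\varepsilon)$, which gives
$$\delta^3(z-Y_1)^{-1}\bar F\mathsf g=h+O(\varepsilon\delta^{-4})=h+O(\delta^2).$$

The moments $\bar F^TY_1^j\bar F$ converge to those of $\mathcal Y_1=J+\mathsf N$ on its root, so the matrix spectral measures converge. The root is cyclic for $\mathcal Y_1$. It follows that $-C\le\mathcal Y_1\le x+C\varepsilon$, and that $\delta^3(z-\mathcal Y_1)^{-1}\mathsf g$ satisfies (5.1).

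*Step 6: the configuration.* Fix one large $N$ in the subsequence, and take $n=N$ and $\mathsf S=S$. Let $\mathsf D$ index the columns of $F'$. Identify the coordinates of $J$ that correspond to $Z$ with $\operatorname{span}Z\subset\mathbb R^S$, and extend $J$ by a free Jacobi matrix on the orthogonal complement. This does not change $\mathcal K(J)$.

We obtain $\mathsf M$ from $M'$ by two changes. First, erase the diagonal on $S$. This moves $M'$ by at most $2\varepsilon+o(1)$, because the diagonal of $M^0$ on $S$ tends to zero. Second, modify the rows and columns in $K$:

- If $c<\infty$, choose $b$ so that $\Lambda^*(s)\ge(1-\varepsilon)cs^2$ for $|s|>b$, and erase the entries with $|M'^\sharp_{ij}|\le b$. They have total mass $O(b^2|K||\Delta|/N)=o(1)$.
- If $c=\infty$, the same splitting with an arbitrarily large constant in place of $c$ shows that these rows have mass $o(1)$. Erase them entirely.

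The last two terms of (2.1) now add up to at most $\varrho_1/(1-\varepsilon)+o(1)$. The total cost is therefore at most $\varrho+O(\delta^2)$. The operator of this configuration is within $C\varepsilon$ of $\mathcal Y_1\oplus J^0$, so Lemma 5.3 applies. This proves Theorem 2.1. ∎

## 6 Proof of Theorem 2.2

Assume first that $\mu$ is sharp. The lower bound is Proposition 5.1 for plain configurations.

For the upper bound, we use Section 5.2, which needs none of (H1)–(H3) when $K_0=K=\emptyset$. Take $g$ from Lemma 5.2 and orthonormalize $(W,g)$ into a frame $F$. Choose $\tau$ with $|W|_\infty\ll\tau\ll N^{-1/4}$. On any $O(\tau^{-2})$ rows, $W$ has mass $o(1)$ and $g$ has mass $O(\delta^2)$. So Proposition 4.1(b) applies with $\beta=O(\delta^2)$, and gives $J$ with $\mathcal K(J)\le\varrho+O(\delta^2)$.

Put $\mathsf W=\lim F^TW$ and $\mathsf g=\lim F^Tg$. The spectral measure of $Y$ on $F$ converges to that of $\mathcal Y=J+\mathsf W\Theta\mathsf W^T$. Hence $-C\le\mathcal Y\le x$, and (5.1) passes to the limit. Applying Lemma 5.3 and letting $\delta\to0$ gives $I_0(x,u)\le\varrho$.

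Assume now that $\mu$ is not sharp. By duality, $\alpha=\Lambda^*(s)/s^2<1/2$ for some $s\ne0$. Given a large $x$, put $a=2\alpha x$ and $b=\operatorname{sign}(s)\sqrt{1-2\alpha}\,x$. Consider the configuration with $K=\emptyset$, $\mathsf S=\{0,\dots,\ell\}$, $J$ free, and
$$\mathsf M=aff^T+b(e_0f^T+fe_0^T),\qquad f=\frac1{\sqrt\ell}\sum_{i=1}^\ell e_i,\qquad n=\frac{\ell s^2}{b^2}.$$
The matrix $\mathsf M$ has eigenvalue $x$, so $x(\mathfrak c)\ge x$. As $\ell\to\infty$, the cost tends to $a^2/4+\alpha b^2=\alpha(1-\alpha)x^2$. Proposition 5.1 gives
$$\liminf\frac1N\ln\mathbb P(\lambda_N\ge x-1)\ge-\alpha(1-\alpha)x^2.$$
On the other hand, Gaussian concentration for the GOE shows that $I_0(y,u)\ge x^2/4-O(x)$ for all $y\ge x-1$ and all $u$. Since $\alpha(1-\alpha)<1/4$, the LDP with rate function $I_0$ fails. ∎

## 7 Study of the lower tail

We now prove Theorem 2.3. The lower tail is universal because removing localized rows can only lower the largest eigenvalue. Let $\mathcal I(x)$ be the infimum of $\mathcal K(J)$ over plain configurations with $x(\mathfrak c)\le x$.

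Suppose that $\{\lambda_N\le x\}$ has rate at most $\varrho$, and intersect it with $\{\|X\|\le L\}$. Apply Proposition 4.1(a) with $S=\emptyset$, $F=W$ and $\tau=|W|_\infty$. Since $W$ has vanishing mass on $R$,
$$X^R+W\Theta W^T=\Pi_RY\Pi_R+o(1)\le x+o(1).$$
The limiting plain configuration thus has $x(\mathfrak c)\le x$, and so $\mathcal I(x)\le\varrho$.

Conversely, take a plain configuration of finite cost with $x(\mathfrak c)\le x$, and replace $B_1$ by $B_1-\eta I$. The top of the spectrum is now strictly below $x$. Otherwise $x>2$ would be an eigenvalue whose eigenvector vanishes on the first level, which is impossible because the $A_j$ are invertible. Proposition 5.1 then gives the matching lower bound as $\eta\to0$.

The limit is therefore $-\mathcal I(x)$ for every $\mu$. For $r=1$, its value is the Gaussian one computed in [18], which is the formula stated in the theorem. ∎

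## 8 The case of localized spikes

We end with two examples in which $r=1$ and $\theta=4$.

*The scale $N^{-1/4}$ is optimal.* Let $\mu$ be the Rademacher law, and let $W$ be the normalized indicator of $\lfloor\sqrt N\rfloor$ rows. Then $|W^TXW|\le1+o(1)$ for every realization, so $\lambda_N\ge3-o(1)$. The Gaussian rate of $\{\lambda_N\le5/2\}$ is finite. Thus Theorems 2.2 and 2.3 fail if one only assumes $|W|_\infty=O(N^{-1/4})$.

*Some regularity of the tails is necessary.* Let $t_k=k!$ for $k\ge4$. Let $\mu$ give mass $e^{-t_k^2}$ to each of $\pm t_k$, and put the remaining mass on two symmetric points chosen to make the variance one. This law is sub-Gaussian. Take $W=e_1$.

For $N=t_k^2/8$, the event $\xi_{11}=-t_k$ has probability $e^{-8N}$ and cancels the spike. Hence $\mathbb P(\lambda_N\le5/2)\ge e^{-8N}/2$ for large $k$.

For $N=8t_k^2$, the event $\lambda_N<3$ forces $X_{11}<-1$, that is, $\xi_{11}<-2t_k$. Its probability is at most $2e^{-(k+1)^2N/8}$.

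These two bounds are incompatible with any LDP at speed $N$.
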